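\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[On steadily sliding droplets]{On steadily sliding droplets:\\ Existence for all inclines and\\ the appearance of corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-static model for a droplet on an inclined plane is studied for a general increasing law relating the speed of the contact line to the contact angle. Convex translating solutions are shown to exist for every speed and every incline. Below the maximal receding speed $v_c$ they are smooth ovals. For a class of laws containing the Cox--Voinov law, it is proved that at all speeds $v$ in an interval above $v_c$ the contact line has exactly one corner, of half-angle $\arcsin(v_c/v)$. This angle cannot fall below an absolute constant. At large inclines the corner is replaced by an arc of zero contact angle.
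\end{abstract}

\maketitle

\section{Introduction}

Consider a small viscous droplet running down a homogeneous inclined plane. Let $(x,y)$ be coordinates in the plane, with $x$ increasing downhill. In the quasi-static approximation of \cite{BCP}, the wetted region $\Omega(t)$, the contact line $\Gamma(t)=\partial\Omega(t)$ and the height $u(t,\cdot)>0$ obey
\begin{alignat}{2}
 -\Delta u&=\lambda+\mu x\qquad&&\text{in }\Omega(t),\label{d1}\\
 u&=0&&\text{on }\Gamma(t),\label{d2}\\
 \int_{\Omega(t)}u&=\V,&&\label{d3}\\
 V&=F(-\partial_\nu u)\qquad&&\text{on }\Gamma(t).\label{d4}
\end{alignat}
Here $\mu\ge0$ measures the incline, the multiplier $\lambda$ is determined by the volume $\V$, and $V$ is the velocity of $\Gamma(t)$ in the direction of the outer unit normal $\nu=(\nu_1,\nu_2)$. We assume throughout that
\begin{equation}\label{F}
 F\in C([0,\infty))\cap C^\infty((0,\infty)),\qquad F'>0\text{ on }(0,\infty),\qquad F(0)<0,\qquad F(\infty)=\infty .
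\end{equation}
Standard examples are $F(q)=aq^k-b$ with $a,b>0$. For $k=1$ this is the affine law, for $k=2$ the law used in \cite{KM}, and for $k=3$ the Cox--Voinov law. The number
$$
 v_c:=-F(0)
$$
is the largest speed at which \eqref{d4} allows a contact line to recede.

Experiments show that a sliding droplet is oval at low speed, acquires a corner at its rear above a critical speed, and at higher speeds forms a cusp and sheds smaller droplets \cite{PFL,LDL}. The classical explanation goes back to Blake and Ruschak \cite{BR}. A contact line that is forced to recede faster than $v_c$ tilts until its normal speed equals $v_c$. At speed $v$ this predicts a corner whose half-angle $\phi$ satisfies
\begin{equation}\label{angle}
 \sin\phi=v_c/v .
\end{equation}
The transition from a smooth to an angular contact line is the subject of \cite{BCP}. Local similarity solutions describing the corner in lubrication models are discussed in \cite{SLW,SLL}. To our knowledge it has not been proved that \eqref{d1}--\eqref{d4} possesses a translating solution with a corner.

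For $\mu=0$ the model originates in \cite{Gr}, and existence and stability results are found in \cite{GK,EG,FK}. Much less is known for $\mu>0$. If $F$ is affine, a translating disk exists as long as $v\le v_c$ \cite{BCP}. Guidotti and Walker \cite{GW} prove local well-posedness and the stability of this disk for small inclines. They observe that no other law admits translating disks and ask whether non-circular translating solutions exist for general $F$. Kim and Mellet \cite{KM} obtain traveling waves at all inclines for a one-dimensional version of the model, in which corners cannot occur. They allow the contact line to recede faster than $v_c$ where the contact angle vanishes, replacing \eqref{d4} by
\begin{equation}\label{KM}
 \min\big\{F(-\partial_\nu u)-V,\,-\partial_\nu u\big\}=0\qquad\text{on }\Gamma(t).
\end{equation}
This agrees with \eqref{d4} wherever the contact angle is positive. Convex solutions of a Bernoulli problem in which the boundary gradient depends on the normal are constructed in \cite{Bi}, in a setting where a fixed boundary is present.

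In this paper we show that the two-dimensional model exhibits the transition from ovals to corners. For every law \eqref{F} we construct a connected family of convex translating solutions of \eqref{d1}--\eqref{d3}, \eqref{KM} which starts at the disk at rest, and along which both the speed and the incline take all values (see Theorem~\ref{T2}). For $v<v_c$ these are smooth, strictly convex solutions of the original system (see Theorem~\ref{T1}), which answers the question of \cite{GW} without any smallness condition. Our main result concerns laws with $F'(0)=0$, such as the Cox--Voinov law. For all speeds in an interval $(v_c,v_1)$ the solutions satisfy the original law \eqref{d4} at every point of the contact line but one. That point is a corner obeying \eqref{angle}, and we determine the profile of the droplet near it (see Theorem~\ref{T3}). Finally, we prove that $\phi$ is bounded below by a constant which does not even depend on $F$. Hence convex cornered solutions cease to exist at large inclines, and the rear of the droplet then meets the plane tangentially along an arc (see Theorem~\ref{T4}). Uniqueness and stability of the solutions are not addressed.

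The proofs rest on two properties of translating solutions: $\partial_yu$ is harmonic and of one sign on each half of the droplet, and $u^{1/3}$ is concave although $\lambda+\mu x$ may change sign. They yield bounds on the shape that persist when the contact angle degenerates, and these permit a continuation argument. To see that a true corner appears, we show that at the critical speed the height cannot vanish quadratically at the rear point, and that this property is inherited by slightly faster droplets.

\section{Reformulation}\label{Sec2}

A solution translating with speed $v\ge0$ has $\Omega(t)=\Omega+tve_1$ and $V=v\nu_1$. Set
$$
 G(s):=F^{-1}(s)\ \text{ for }s\ge-v_c,\qquad G(s):=0\ \text{ for }s\le-v_c,\qquad q_e:=G(0)>0 .
$$
Then \eqref{KM} is equivalent to $-\partial_\nu u=G(v\nu_1)$. We also need non-degenerate approximations of $G$. For $\eps\in(0,q_e)$ fix a smooth, positive, nondecreasing function $G_\eps$ that coincides with $G$ on $[G\ge\eps]$, and put $G_0:=G$. Thus $|G_\eps-G|\le\eps$, and $G_\eps=G$ on $[0,\infty)$.

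Let $\eps\in[0,q_e)$, $v\ge0$ and $Q(s):=G_\eps(vs)$. An \emph{$\eps$-droplet of speed $v$} consists of a bounded convex domain $\Omega$ that is symmetric about the $x$-axis, a function $f=\lambda+\mu x$ with $\lambda,\mu\in\R$, and $u\in W^{2,2}(\Omega)$ such that
\begin{equation}\label{drop}
 -\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ and }\ -\partial_\nu u=q:=Q(\nu_1)\ \text{ a.e.\ on }\Gamma=\partial\Omega .
\end{equation}
A \emph{droplet} is a $0$-droplet. We extend $u$ by zero when convenient and write $\V=\int_\Omega u$. The trace of $\nabla u$ is $-q\nu$, the function $u$ is even in $y$, and
\begin{equation}\label{green}
 \int_\Omega(f\chi+u\Delta\chi)=\int_\Gamma q\chi,\qquad\chi\in C^2(\R^2).
\end{equation}
We use the notation
\begin{gather*}
 \Omega=\{x_-<x<x_+,\ |y|<g(x)\},\qquad \Omega^+:=\Omega\cap[y>0],\qquad P_\pm:=(x_\pm,0),\\
 L:=x_+-x_-,\qquad H:=\max g,\qquad M:=Q(1)=G(v).
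\end{gather*}
The normal is written as $\nu=(\cos\theta,\sin\theta)$, the tangent as $\tau=(-\sin\theta,\cos\theta)$, and $\kappa$ denotes the curvature.

Translations in $x$ and the dilations $u\mapsto \ell u(\cdot/\ell)$ preserve \eqref{drop} with the same $v$. A dilation replaces $(\V,\mu)$ by $(\ell^3\V,\ell^{-2}\mu)$. The incline and the volume therefore enter only through the Bond number
$$
 \mathcal B:=\mu\V^{2/3}.
$$
An $\eps$-droplet is called \emph{normalized} if $x_-=0$ and $x_+=2$. Convergence of normalized $\eps$-droplets means convergence of $v,\lambda,\mu$, uniform convergence of $u$, and Hausdorff convergence of $\overline\Omega$.

\begin{prop}\label{P1}
For every $\eps$-droplet, $w:=-u_y$ is positive in $\Omega^+$ and $u$ is positive in $\Omega$. One has $\mu\ge0$, with equality only if $v=0$, and in that case $\mu$ does vanish. Moreover,
\begin{equation}\label{grad}
 |u_y|\le M,\qquad -M\le u_x\le q_e+\mu L^2/8\qquad\text{in }\Omega .
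\end{equation}
\end{prop}

\begin{proof}
The function $w$ is harmonic, vanishes on the axis, and equals $q\nu_2\in[0,M]$ on the upper half of $\Gamma$. It is not identically zero, for otherwise $u\equiv0$, while $q\ge q_e$ where $\nu_1\ge0$. Hence $0<w\le M$ in $\Omega^+$, and $u>0$ follows by integration in $y$. Multiplying the equation by $u_x$ gives
$$
 2\mu\V=\int_\Gamma q^2\nu_1=\int_\Gamma\big(Q(\nu_1)^2-Q(0)^2\big)\nu_1 ,
$$
which proves the assertions on $\mu$. Finally, $u_x$ is superharmonic with boundary values $-Q(\nu_1)\nu_1\in[-M,q_e]$, and $u_x-\frac\mu2(x-x_-)(x_+-x)$ is harmonic. The maximum principle yields \eqref{grad}.
\end{proof}

For $f\ge0$ the next lemma is a case of Kennington's theorem \cite{Ke}. The two-point method of \cite{Ko,Ke} turns out not to need this sign condition (compare also \cite{ALL}).

\begin{lem}\label{conc}
For every $\eps$-droplet the function $u^{1/3}$ is concave in $\Omega$.
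\end{lem}

\begin{proof}
The function $a:=u^{1/3}$ satisfies $3a^2\Delta a+6a|\nabla a|^2=-f$ in $\Omega$. Let $\eta$ be a quadratic polynomial with $-\Delta\eta=1$ and $\eta>0$ on $\overline\Omega$. For $\delta>0$ and $(X,Y,t)\in\overline\Omega\times\overline\Omega\times[0,1]$ put
$$
 \Psi:=s^3-(u+\delta\eta)(Z),\qquad s:=ta(X)+(1-t)a(Y),\qquad Z:=tX+(1-t)Y .
$$
It suffices to show that $\Psi\le0$. At a positive maximum we have $t\in(0,1)$ and $s>0$, so we may assume $Y\in\Omega$, and then $Z\in\Omega$. Put $p:=\nabla a(Y)$. If $X\in\Omega$, the first order conditions give $\nabla a(X)=p$. For small $\xi\in\R^2$ replace $X$ and $Y$ by $X+\frac{a(X)}s\xi$ and $Y+\frac{a(Y)}s\xi$. This moves $Z$ to $Z+\xi$ and leaves $X$ fixed if $X\in\Gamma$. In either case $\nabla_\xi s=p$ at $\xi=0$.

If $X\in\Omega$, the equation for $a$ gives $\Delta_\xi s^3=-tf(X)-(1-t)f(Y)=-f(Z)$. Thus $\Delta_\xi\Psi=\delta>0$, which is impossible.

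If $X\in\Gamma$, the same computation gives $\Delta_\xi\Psi=tf(X)+\delta$, so that $f(X)<0$. Then $\Delta u\ge4c>0$ in $\Omega$ near $X$. Applying the maximum principle to $u-c|\cdot-X'|^2$ with $X'\in\Omega$ and letting $X'\to X$, we find for each small $r$ a point $X_r\in\Omega$ with $|X_r-X|=r$ and $u(X_r)\ge cr^2$. Replacing $X$ by $X_r$ increases $s^3$ by at least $c'r^{2/3}$ and changes $(u+\delta\eta)(Z)$ by $O(r)$. This contradicts maximality.
\end{proof}

\section{The Contact Line and its Regularity}\label{Sec3}

In this section an $\eps$-droplet is fixed. Being convex, $\Gamma$ has two one-sided normals at each point, and a corner is a point at which they differ.

\begin{lem}\label{corner}
At a corner of $\Gamma$ both one-sided normals satisfy $Q(\nu_1)=0$.
\end{lem}

\begin{proof}
In polar coordinates $(r,\vartheta)$ about the corner, $\Omega$ lies in a sector $|\vartheta|\le\vartheta_0<\pi/2$. Choose $\beta\in(0,1)$ with $(1+\beta)\vartheta_0<\pi/2$. For large $C$ the function $Cr^{1+\beta}\cos((1+\beta)\vartheta)-\|f\|_\infty r^2$ is an upper barrier, so $u=O(r^{1+\beta})$. Using \eqref{green} with a cutoff function at scale $r$, we see that the integral of $q$ over the part of $\Gamma$ within distance $r$ of the corner is $O(r^{1+\beta})$. Hence both one-sided limits of $q$ vanish.
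\end{proof}

Let $\Gamma_+$ be the set of points of $\Gamma$ at which the normal is unique and $Q(\nu_1)>0$, and let $\Gamma_0:=\Gamma\setminus\Gamma_+$. By Lemma~\ref{corner} and the monotonicity of $Q$, the set $\Gamma_+$ is either all of $\Gamma$ or a symmetric open arc containing $P_+$, and it is of class $C^1$. The field $q\nu$, extended by zero to $\Gamma_0$, is continuous on $\Gamma$. Since $u_y$ and $u_x+\mu x^2/2$ are harmonic, it follows that
\begin{equation}\label{C1}
 u\in C^1(\overline\Omega),\qquad\nabla u=0\ \text{ on }\Gamma_0,\qquad \nabla u(P_+)=-Me_1 .
\end{equation}

Higher regularity is obtained from the classical reduction to a Riemann--Hilbert problem. Let $z$ map the unit disk $\B$ conformally onto $\Omega$, with $z(0)=(P_++P_-)/2$ and $z'(0)>0$. Let $\theta(\sigma)$ be the normal angle at $z(e^{i\sigma})$, which is a nondecreasing function. The Schwarz--Christoffel formula for convex domains (see \cite{Po}) states that $\Phi:=\log z'$ satisfies
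\begin{equation}\label{SC}
 \Phi(\zeta)=\Phi(0)-\frac1\pi\int_0^{2\pi}\log(1-\zeta e^{-i\sigma})\,d\theta(\sigma),\qquad\im\Phi(e^{i\sigma})=\theta(\sigma)-\sigma\ \text{ a.e.}
\end{equation}
In particular, $|z'|\ge z'(0)/4$, and $\Phi$ belongs to the Hardy space of every exponent $p<\infty$.

\begin{lem}\label{reg}
The curve $\Gamma_+$ is smooth and $u$ is smooth up to $\Gamma_+$. If $\eps>0$ is fixed and a sequence of normalized $\eps$-droplets converges to an $\eps$-droplet, then the contact lines converge in $C^\infty$.
\end{lem}

\begin{proof}
The function $U:=u\circ z$ vanishes on $\partial\B$ and solves $-\Delta U=(f\circ z)|z'|^2$. Let $J\subset\partial\B$ correspond to $\Gamma_+$. As $\theta$ is continuous on $J$, \eqref{SC} shows that for any $\eta>0$ each point of $J$ has a neighborhood in which $|z'|\le C(1-|\zeta|)^{-\eta}$. By $L^p$-theory, $U$ is of class $C^{1+\alpha}$ up to $J$ for all $\alpha<1$. Since $z^{-1}$ is Lipschitz and arc length is $|z'|\,d\sigma$, the weak form of the boundary condition transforms into
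\begin{equation}\label{Ur}
 -\partial_rU=q\,|z'|\quad\text{a.e.\ on }J .
\end{equation}
Thus $-\partial_rU>0$ on $J$. With $\ell(\theta):=\log Q(\cos\theta)$ and $\omega:=\log(-\partial_rU)$ we obtain
\begin{equation}\label{RH}
 \re\Phi+\ell(\sigma+\im\Phi)=\omega\quad\text{on }J .
\end{equation}

We prove by induction on $n\ge1$ that $\Phi\in C^{n-1+\alpha}$ locally on $J$ for all $\alpha<1$. First, $\omega\in C^{n-1+\alpha}$. For $n=1$ this was just shown, and for $n\ge2$ it follows from the induction hypothesis and Schauder estimates. Let $\delta_h^n$ be the $n$-th difference in $\sigma$ with step $h$. For all $\alpha<1$,
\begin{equation}\label{diff}
 \delta_h^n[\ell(\theta)]=\ell'(\tilde\theta)\im\delta_h^n\Phi+O(|h|^{n-1+\alpha}),
\end{equation}
where $\tilde\theta$ lies between $\theta(\sigma)$ and $\theta(\sigma+h)$. For $n=1$ this is the mean value theorem. For $n\ge2$ take $\tilde\theta=\theta(\sigma)$ and expand $\ell$ to first order about this value. The remainder is quadratic in $\theta-\tilde\theta$, so replacing $\theta$ in it by its Taylor polynomial of degree $n-2$ causes an error $O(|h|^{n-2+2\alpha})$. What is left is smooth, and its $n$-th difference is $O(|h|^n)$.

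Fix $p\in(1,\infty)$ and a point $\sigma_0$ of $J$, and put $a:=1-i\ell'(\theta(\sigma_0))$. The conjugation operator is bounded in $L^p$, and its commutator with a smooth cutoff function $\chi$ is smoothing. Hence functions $\Psi$ in the Hardy space satisfy
$$
 \|\chi\Psi\|_p\le C_p\|\chi\re(a\Psi)\|_p+C(\chi,a,n,p)\|\Psi\|_{W^{-n,2}} .
$$
Take $\Psi=\delta_h^n\Phi$, for which the last norm is $O(|h|^n)$. If $\chi$ is supported close enough to $\sigma_0$ and $h$ is small, then \eqref{RH}, \eqref{diff} and the continuity of $\theta$ give
$$
 |\re(a\Psi)|\le(2C_p)^{-1}|\Psi|+C|h|^{n-1+\alpha}
$$
on the support of $\chi$. Therefore $\|\chi\,\delta_h^n\Phi\|_p\le C|h|^{n-1+\alpha}$. By the Besov embedding theorem $\Phi\in C^{n-1+\alpha-1/p}$ near $\sigma_0$. As $p$ and $\alpha$ are arbitrary, the induction is complete.

The constants above depend only on bounds for $\Omega$, $u$, $f$, $\ell$ and on the modulus of continuity of $\theta$. Along a convergent sequence with fixed $\eps>0$ the conformal maps converge locally uniformly, so the measures $d\theta$ converge weakly. The limit has no atoms by Lemma~\ref{corner}. The monotone functions $\theta$ are therefore equicontinuous, and all estimates are uniform.
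\end{proof}

If $v=0$, then $\Gamma$ is smooth and $\mu=0$, so $\Omega$ is a disk by Serrin's theorem \cite{Se}. In general, write $q_\theta:=\frac d{d\theta}Q(\cos\theta)$. Differentiating $\nabla u=-q\nu$ along $\Gamma_+$ gives
\begin{equation}\label{hess}
 D^2u\,\tau=-\kappa(q_\theta\nu+q\tau),\qquad u_{\nu\nu}=\kappa q-f .
\end{equation}

\begin{lem}\label{strict}
The curvature is positive on $\Gamma_+$.
\end{lem}

\begin{proof}
We may assume $v>0$, so that $\mu>0$. Suppose that $\kappa(P)=0$ for some $P\in\Gamma_+$. Since $\kappa\ge0$, the derivative of $\kappa$ vanishes at $P$ as well. Use Cartesian coordinates $(s,d)$ at $P$ along the tangent and the inner normal, and let $r$ be the distance to $P$. By \eqref{hess} and its tangential derivative,
$$
 u_s=u_{ss}=u_{sd}=u_{sss}=u_{ssd}=0,\qquad u_{sdd}=-m\qquad\text{at }P,
$$
where $m:=\partial_sf=\mu\tau_1(P)$.

Suppose first that $m=0$. Then the tangent is vertical, and by symmetry and convexity we may take $P$ on the axis. The above shows that $w=O(r^3)$. But near $P$ the set $\Omega^+$ contains a closed sector of opening $2\pi/5$, apart from its vertex $P$. Comparison with the positive harmonic function of degree $5/2$ in this sector gives $w\ge cr^{5/2}$ on its bisector, a contradiction.

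Now let $m\ne0$ and $q:=q(P)>0$. Lemma~\ref{conc} states that
\begin{equation}\label{cc}
 3u\,D^2u(\xi,\xi)\le2(\xi\cdot\nabla u)^2,\qquad\xi\in\R^2 .
\end{equation}
We evaluate this along rays in the half-plane $[d>0]$, on which $u=qd+O(r^2)$. The function $u_{ss}$ is harmonic, and a nonzero homogeneous harmonic polynomial of degree at least two changes sign in every half-plane. Taking $\xi=(1,0)$ gives $u_{ss}\le O(r^3)$, so the quadratic Taylor polynomial of $u_{ss}$ vanishes. Since $u_{sdd}=-m-u_{sss}$, it follows that
$$
 u_{ss}=h_3+O(r^4),\qquad u_{sd}=-md+O(r^3),\qquad u_s=-\tfrac m2d^2+O(r^4),
$$
with a homogeneous harmonic cubic $h_3$. For $\xi=(1,-md^2/q)$ we get
$$
 \xi\cdot\nabla u=-\tfrac32md^2+O(r^3),\qquad D^2u(\xi,\xi)=h_3+2m^2d^3/q+O(r^4).
$$
Now \eqref{cc} yields $h_3\le-m^2d^3/(2q)<0$ for all $d>0$, which is impossible.
\end{proof}

The possible shapes of a droplet can now be listed.

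\begin{thm}\label{T1}
Suppose \eqref{F} and consider a droplet of speed $v$. Then $\Gamma_+$ is smooth with positive curvature, and on $\Gamma_+$ one has $-\partial_\nu u>0$ and $F(-\partial_\nu u)=v\nu_1$.
\begin{itemize}
\item[(i)] If $v<v_c$, then $\Gamma=\Gamma_+$.
\item[(ii)] If $v=v_c$, then $\Gamma$ is of class $C^1$ and $\Gamma_0=\{P_-\}$.
\item[(iii)] If $v>v_c$ and $\phi\in(0,\pi/2)$ is given by \eqref{angle}, exactly one of the following holds. Either $\Gamma_0=\{P_-\}$ and $P_-$ is a corner of half-angle $\phi$, in which case we call the droplet \emph{cornered}. Or $\Gamma_0$ is an arc of positive length, containing no segment, on which $\nabla u=0$ and $f\le0$, in which case we call it \emph{degenerate}.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion summarizes Lemmas~\ref{reg} and~\ref{strict}, and (i) holds because $Q>0$ on $[-1,1]$ in that case. Let $v\ge v_c$. Then $Q(\cos\theta)>0$ precisely for $|\theta|<\theta_*$, where $\theta_*:=\pi/2+\arcsin(v_c/v)$. So $\Gamma_0$ is nonempty, and by Lemma~\ref{corner} the normal angle tends to $\pm\theta_*$ at the two ends of $\Gamma_+$.

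Suppose that $\Gamma_0$ contains a segment of a line $[d=0]$. By \eqref{C1} and uniqueness for the Cauchy problem, $u$ is the product of $d^2$ and an affine function. It then cannot vanish on the strictly convex curve $\Gamma_+$. So $\Gamma_0$ contains no segment. This proves (ii), since for $\theta_*=\pi$ the set $\Gamma_0$ lies on a vertical line.

As for (iii), if $\Gamma_0$ is a point, it is a corner of half-angle $\theta_*-\pi/2=\phi$. Otherwise, near an interior point of $\Gamma_0$, the extension of $u$ is of class $C^1$ and satisfies $-\Delta u=f\mathbf 1_\Omega$. It is nonnegative and vanishes at that point, so the strong maximum principle excludes $f>0$ there.
\end{proof}

\begin{rem}
For a degenerate droplet, let $\widehat\Omega\supset\Omega$ be bounded by $\Gamma_+$ and the tangents at its two ends. These meet in a corner of half-angle $\phi$, and $f\le0$ in $\widehat\Omega\setminus\Omega$. Thus $u$ solves the obstacle problem $\min\{-\Delta u-f,u\}=0$ in $\widehat\Omega$, and \eqref{d4} holds on $\partial\widehat\Omega$ except at the corner. One may think of a droplet trailing a wedge-shaped film of zero thickness.
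\end{rem}

\section{Existence of Translating Solutions}\label{Sec4}

\subsection{A Priori Estimates}

We first show that a droplet cannot be much longer than it is wide.

\begin{lem}\label{long}
There are absolute constants $c,C>0$ such that every $\eps$-droplet satisfies
$$
 L\le CH,\qquad L\|f\|_\infty+\|\nabla u\|_\infty\le CM,\qquad \mathcal B\ge cM^{2/3}(M-Cq_e).
$$
\end{lem}

\begin{proof}
Assume $x_+=0$ and put $f_+:=f(P_+)$. Since $\int_\Omega f=\int_\Gamma q>0$, the function $f$ is positive at the centroid of $\Omega$, and the centroid of a planar convex body lies in $[x\le-L/3]$. As $\mu\ge0$, this gives
\begin{equation}\label{fb}
 0\le\mu L\le3f_+,\qquad f_+(1+3x/L)\le f\le f_+\quad\text{in }\Omega .
\end{equation}

Let $\delta:=1/100$, $\eta:=H/(\delta L)$ and $b:=\max_{[-\delta L,0]}g$. On $I:=[-2\delta L,-\delta L]$ we have $f\ge(1-6\delta)f_+$ and, by concavity of $g$, also $g\ge(1-2\delta)b$ and $|g'|\le\eta$. Use \eqref{green} with $\chi=\chi_0(x/(\delta L))$, where $\chi_0\ge0$ is a fixed smooth function of integral one supported in $(-2,-1)$. Since $q\le M$ and $u\le MH$, we obtain
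\begin{equation}\label{mid}
 (1-6\delta)(1-2\delta)f_+b\le M(1+C\eta^2).
\end{equation}
Next let $k:=\pi/(2b)$ and
$$
 \bar u:=\frac{f_+}2\big(b^2-y^2-b^2e^{kx}\cos ky\big)+Mb\,\frac{\sinh(-kx)}{\sinh(k\delta L)}\cos ky .
$$
For $|t|\le1$ one has $1-|t|\le\cos(\pi t/2)\le1-t^2$. Hence $\bar u\ge0$ on $[-\delta L,0]\times[-b,b]$, and on the line $x=-\delta L$ we have $\bar u\ge M(b-|y|)\ge u$ by \eqref{grad}. Since $-\Delta\bar u=f_+\ge f$, it follows that $u\le\bar u$ in $\Omega\cap[x>-\delta L]$. Both functions vanish at $P_+$. Comparing their derivatives there, and using \eqref{C1}, \eqref{mid} and $b\le H$, we find
$$
 1\le\frac{\pi(1+C\eta^2)}{4(1-6\delta)(1-2\delta)}+\frac{\pi}{2\sinh(\pi/(2\eta))}.
$$
As $\eta\to0$ the right-hand side tends to a number less than $0.86$. So $\eta$ is bounded below, that is, $L\le CH$.

Consequently $\Omega\cap[x>-L/6]$ contains a disk of radius $cL$, and $f\ge f_+/2$ on it. Thus $\max u\ge cf_+L^2$. On the other hand $\max u\le ML$ by \eqref{grad}, and the barrier $-\frac12f_+x(x+L)$ gives $M\le f_+L/2$. Hence $f_+L$ is comparable to $M$ and $\max u\ge cML$. With \eqref{fb} and \eqref{grad} this proves the second estimate. Lemma~\ref{conc} implies $\V\ge c|\Omega|\max u\ge cML^3$, and \eqref{grad} gives $cM\le q_e+\mu L^2/8$. The third estimate follows.
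\end{proof}

A very wide droplet would resemble a straight ridge. This is excluded by the usual stability inequality associated with a derivative of one sign, which the ridge violates.

\begin{lem}\label{wide}
For each $\bar v>0$ there is $C(\bar v)$, independent of $\eps$, such that $H\le C(\bar v)L$ for all $\eps$-droplets of speed $v\le\bar v$.
\end{lem}

\begin{proof}
On $\Gamma_+\cap[y>0]$ we have $w=q\sin\theta>0$ by Lemma~\ref{strict}, and \eqref{hess} gives
$$
 \frac{\partial_\nu w}w=\frac fq-\kappa\Big(1+\frac{\nu_1Q'(\nu_1)}{Q(\nu_1)}\Big).
$$
Let $\psi$ be a Lipschitz function on $\overline\Omega$ whose support lies in $[y>0]$ and does not meet $\Gamma_0$. Testing $\Delta w=0$ with $\psi^2/w$ yields
\begin{equation}\label{stab}
 \int_\Gamma\frac fq\,\psi^2\le\int_\Omega|\nabla\psi|^2+\int_\Gamma\kappa\Big(1+\frac{\nu_1Q'(\nu_1)}{Q(\nu_1)}\Big)\psi^2 .
\end{equation}

Suppose that $H/L\to\infty$ along a sequence with $v\le\bar v$. The section of $\Omega$ at height $H/2$ has length at least $L/2$. Translate and dilate so that it becomes $(0,1)\times\{0\}$. By convexity the domains converge locally to the strip $(0,1)\times\R$. On bounded parts of the right boundary $\nu\to e_1$ uniformly, so that $\int\kappa\to0$, and $Q'/Q$ stays bounded there. By Lemma~\ref{long} we may assume that $M$ and $f$ converge and that $u$ converges locally uniformly. We keep the same letters for the limits. The limit $u$ is a bounded solution of the Dirichlet problem in the strip and hence depends on $x$ only. Passing to the limit in \eqref{green} we obtain
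$$
 0<M=-u'(1)=\int_0^1xf(x)\,dx\le\tfrac12f(1).
$$
Now pass to the limit in \eqref{stab} with $\psi=(x-\frac14)_+\psi_0(y)$, where $\psi_0\in C_c^\infty(\R)$. Since $f(1)/M\ge2$, the result is
$$
 \frac98\int\psi_0^2\le\frac34\int\psi_0^2+\frac9{64}\int(\psi_0')^2 .
$$
This is false if $\psi_0$ varies slowly enough.
\end{proof}

\begin{prop}\label{comp}
Let $\eps_n$ be constant or tend to zero, and let $\eps$ be its limit. Every sequence of normalized $\eps_n$-droplets with bounded speeds has a subsequence converging to a normalized $\eps$-droplet.
\end{prop}

\begin{proof}
By Lemmas~\ref{long} and~\ref{wide} the domains lie between two fixed disks centered at $(1,0)$, the functions $f_n$ are bounded, and the $u_n$ are uniformly Lipschitz. So a subsequence converges. The radial functions of the domains converge uniformly, and by convexity their derivatives converge boundedly almost everywhere. Hence \eqref{green} passes to the limit. The limit $u$ is Lipschitz, vanishes outside the convex domain $\Omega$, and solves $-\Delta u=f$ in $\Omega$. It therefore belongs to $W^{2,2}(\Omega)$ by \cite[Theorem 3.2.1.2]{Gri}, and \eqref{green} identifies its normal derivative.
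\end{proof}

\subsection{Continuation}

We use the following form of the modulo two degree for Fredholm maps \cite{Sm,FPR}. Let $O$ be open in a Banach space, and let $\mathcal F$ be a $C^2$-map from $[0,\bar v]\times O$ to a Banach space. Assume that its zero set $Z$ is compact and that the derivative $D_2\mathcal F$ is Fredholm of index zero at each point of $Z$. Assume also that $Z$ has exactly one point with $v=0$, and that $D_2\mathcal F$ is invertible there. Then the connected component of $Z$ containing this point reaches $v=\bar v$.

\begin{lem}\label{cont}
Let $\eps\in(0,q_e)$ and $\bar v>0$. There is a compact connected set of normalized $\eps$-droplets with speeds in $[0,\bar v]$ that contains the disk at rest and an $\eps$-droplet of speed $\bar v$.
\end{lem}

\begin{proof}
Fix $\alpha\in(0,1)$ and describe $\Gamma$ by its radial function $\rho$ about $(1,0)$. Let $\mathcal O$ be the set of positive even functions $\rho\in C^{2+\alpha}(\mathbb S^1)$ with $\rho(0)=\rho(\pi)=1$ for which $\Gamma$ has positive curvature. It is open in an affine subspace of codimension two of the even functions. For $(\rho,\lambda,\mu)\in\mathcal O\times\R^2$ let $u$ solve the Dirichlet problem in \eqref{drop}, and set
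$$
 \mathcal F(v,\rho,\lambda,\mu):=-\partial_\nu u-G_\eps(v\nu_1),
$$
regarded as an even function in $C^{1+\alpha}(\mathbb S^1)$. Transformation to a fixed domain shows that $\mathcal F$ is smooth. By Lemmas~\ref{reg} and~\ref{strict}, its zeros are exactly the normalized $\eps$-droplets. By Proposition~\ref{comp} and Lemma~\ref{reg}, those with $v\in[0,\bar v]$ form a compact subset of $[0,\bar v]\times\mathcal O\times\R^2$.

We linearize at a zero. A variation $\dot\rho$ displaces the smooth curve $\Gamma$ in the normal direction by $h=(e_r\cdot\nu)\dot\rho$, where $e_r$ is the radial unit vector. Its tangential part does not contribute because $\mathcal F$ vanishes along $\Gamma$. The variation of $u$ is the harmonic function with boundary values $qh$, and that of $\theta$ is $-h'$, the prime denoting differentiation with respect to arc length. By \eqref{hess},
\begin{equation}\label{lin}
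 D_\rho\mathcal F\,\dot\rho=-DtN_\Gamma(qh)+q_\theta h'+(f-\kappa q)h ,
\end{equation}
where $DtN_\Gamma$ is the Dirichlet-to-Neumann operator. Since $q>0$, this is the boundary operator of a regular oblique derivative problem for the harmonic extension of $qh$. It becomes invertible from $C^{2+\alpha}$ to $C^{1+\alpha}$ when a large multiple of $h$ is subtracted \cite[Theorem 6.31]{GT}, and it commutes with the reflection in the axis. So it has index zero on even functions. The two constraints on $\rho$ are balanced by the two unknowns $\lambda$ and $\mu$, and the derivative with respect to $(\rho,\lambda,\mu)$ has index zero as well.

For $v=0$ the only zero is the unit disk, with $f=2q_e$. Shifting its center to the origin, the derivative there maps $h=\sum_{n\ge0}h_n\cos n\theta$ and $(\dot\lambda,\dot\mu)$ to
$$
 q_e\sum_{n\ge0}(1-n)h_n\cos n\theta+\frac{\dot\lambda}2+\frac{\dot\mu}4\cos\theta .
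$$
If this vanishes, then $\dot\mu=0$ and $h_n=0$ for $n\ge2$. The constraints $h(0)=h(\pi)=0$ give $h=0$, and then $\dot\lambda=0$. The derivative is thus invertible, and the continuation principle applies.
\end{proof}

Letting $\eps\to0$ we arrive at the existence result.

\begin{thm}\label{T2}
Suppose \eqref{F}. There is a connected set of normalized droplets, containing the disk at rest, on which each of $v$ and $\mathcal B$ takes every value in $[0,\infty)$. In particular, given $\V>0$, there is a droplet of volume $\V$ for every incline $\mu\ge0$, and there is one for every speed $v\ge0$. Moreover, there is $\mathcal B_1>0$ such that every droplet with $\mathcal B<\mathcal B_1$ has speed $v<v_c$.
\end{thm}

\begin{proof}
Fix $\bar v$ and take the sets of Lemma~\ref{cont} for a sequence $\eps_n\to0$. By Proposition~\ref{comp}, a subsequence of them converges in the Hausdorff metric to a compact set of normalized droplets. This set is connected and contains the disk and a droplet of speed $\bar v$. The union of these sets over $\bar v\in\mathbb N$ is connected, and $v$ takes all values on it. The function $\mathcal B$ is continuous and vanishes at the disk. By Lemma~\ref{long} it tends to infinity with $M=G(v)$, so it takes all values too. A dilation adjusts the volume. Finally, $\mathcal B>0$ for $v>0$ and $\mathcal B\to\infty$ as $v\to\infty$, so Proposition~\ref{comp} shows that $\mathcal B$ has a positive lower bound for $v\ge v_c$.
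\end{proof}

\begin{rem}
On a disk the normal derivative of $u$ is an affine function of $\nu_1$. The droplets of speed $v$ are therefore non-circular unless $G$ is affine on $[-v,v]$.
\end{rem}

\section{Corner Analysis for Supercritical Speeds}\label{Sec5}

It remains to decide between the two alternatives in Theorem~\ref{T1}(iii). All droplets in this section are normalized, so that $P_-$ is the origin, and $(r,\vartheta)$ are polar coordinates. In the first two subsections we assume, in addition to \eqref{F}, that
\begin{equation}\label{flat}
 F(q)-F(0)=o(q)\qquad\text{as }q\to0 .
\end{equation}
This holds for $F(q)=aq^k-b$ with any $k>1$.

\subsection{The Critical Speed}

\begin{lem}\label{crit}
Every droplet of speed $v_c$ satisfies $\limsup_{x\to0}u(x,0)/x^2=\infty$.
\end{lem}

\begin{proof}
Suppose that $u(x,0)\le Kx^2$ for all $x$. By Proposition~\ref{P1} the same bound holds for $u(x,y)$. By Theorem~\ref{T1}(ii), near the origin $\Gamma$ is the graph $x=\gamma(y)$ of an even convex $C^1$-function with $\gamma(y)>0$ for $y\ne0$. We derive two incompatible estimates for $\gamma$.

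Let $P=(\gamma(y),y)$ with $y>0$ small. The points of $\Omega$ within distance $\gamma(y)$ of $P$ lie in a half-disk centered at $P$, and $u\le4K\gamma(y)^2$ at these points. A barrier in the half-disk gives $q(P)\le C\gamma(y)$. The kinematic condition at $P$ reads
$$
 v_c\Big(1-\big(1+\gamma'(y)^2\big)^{-1/2}\Big)=F(q(P))-F(0).
$$
So \eqref{flat} yields $(\gamma')^2=o(\gamma)$. This means that $(\sqrt\gamma)'\to0$, and hence
\begin{equation}\label{upper}
 \gamma(y)=o(y^2).
\end{equation}

For the opposite estimate, consider the harmonic function
$$
 \psi:=\tfrac12\im\big((\zeta+\zeta^2)^2\big)=(x+x^2-y^2)\,y\,(1+2x),\qquad\zeta=x+iy,
$$
on $S:=\{r<r_0,\ y>0,\ x+x^2>y^2\}$. For small $r_0$, \eqref{upper} shows that $\overline S\setminus\{0\}\subset\Omega$. The harmonic function $w$ is positive in $\Omega^+$, and $w_y>0$ on the axis by Hopf's lemma. Thus $w\ge c\psi$ on the circular part of $\partial S$. Since $\psi$ vanishes on the rest of $\partial S$, we get $w\ge c\psi$ in $S$.

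Now let $x$ be small and $Y:=g(x/2)$. Then $Y\to0$ and, by \eqref{upper}, $Y^2/x\to\infty$ as $x\to0$. The square $(x/2,x/2+Y)\times(0,Y)$ lies in $\Omega^+$, and at its center $w\ge c\psi\ge cY^2$. Harnack's inequality and Hopf's lemma in this square give $w(x,t)\ge cxY$ for $Y/4\le t\le3Y/4$. Consequently
$$
 Kx^2\ge u(x,0)\ge\int_{Y/4}^{3Y/4}w(x,t)\,dt\ge cxY^2 ,
$$
which contradicts $Y^2/x\to\infty$.
\end{proof}

\subsection{Cornered Droplets}

\begin{lem}\label{lower}
There is $v_1>v_c$ such that every droplet of speed $v\in(v_c,v_1)$ satisfies $\liminf_{x\to0}u(x,0)/x^{3/2}>0$.
\end{lem}

\begin{proof}
Otherwise there are droplets $(\Omega_n,u_n,f_n)$ with speeds $v_n\downarrow v_c$ that violate the assertion. By Proposition~\ref{comp} we may assume that they converge to a droplet $(\Omega,u,f)$ of speed $v_c$. Choose $b>0$ with $|f_n|\le4b$ in $\Omega_n$ for all $n$. Since $\Gamma$ is $C^1$, Lemma~\ref{crit} provides $r_0>0$ such that
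$$
 \{0<r\le2r_0,\ |\vartheta|\le5\pi/12\}\subset\Omega,\qquad u(r_0,0)>500\,br_0^2 .
$$
Both properties hold for $(\Omega_n,u_n)$ when $n$ is large. For the first one we use that $\Omega_n$ is convex and has the origin in its closure.

Let $X_0:=(r_0,0)$, and let $X$ lie on the arc $\{r=r_0,\ |\vartheta|\le\pi/3\}$. The point $X':=X+\frac14(X-X_0)$ belongs to the above sector, and $X=\frac45X'+\frac15X_0$. So Lemma~\ref{conc} gives $u_n(X)\ge u_n(X_0)/125\ge4br_0^2$. The function
$$
 \psi:=br_0^{1/2}r^{3/2}\cos(3\vartheta/2)+br^2(1+2\cos2\vartheta)
$$
vanishes for $|\vartheta|=\pi/3$, is at most $4br_0^2$ on the arc, and satisfies $\Delta\psi=4b\ge\Delta u_n$. Hence $u_n\ge\psi$ in $\{r<r_0,\ |\vartheta|<\pi/3\}$. In particular $u_n(x,0)\ge br_0^{1/2}x^{3/2}$ for $x<r_0$, contrary to the choice of $u_n$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T3}
Suppose \eqref{F} and \eqref{flat}. There is $v_1>v_c$ such that, for each $v\in(v_c,v_1)$, droplets of speed $v$ exist and all of them are cornered. More precisely, each of them gives a translating solution of \eqref{d1}--\eqref{d3} with $u>0$ in $\Omega$ and the following properties.
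\begin{itemize}
\item[(i)] The curve $\Gamma\setminus\{P_-\}$ is smooth with positive curvature, the contact angle is positive on it, and \eqref{d4} holds at each of its points.
\item[(ii)] The rear point $P_-$ is a corner of half-angle $\phi=\arcsin(v_c/v)$.
\item[(iii)] There is $A>0$ such that, for $|\vartheta|<\phi$,
$$
 u(r,\vartheta)=\big(A+o(1)\big)\,r^{\frac\pi{2\phi}}\cos\frac{\pi\vartheta}{2\phi}\qquad\text{as }r\to0 .
$$
\end{itemize}
\end{thm}

\begin{proof}
Existence follows from Theorem~\ref{T2}. Take $v_1$ from Lemma~\ref{lower}, decreased if necessary so that $\phi>\pi/3$. If a droplet of speed $v\in(v_c,v_1)$ were degenerate, the origin would be an interior point of $\Gamma_0$. The extension of $u$ would have bounded Laplacian near the origin, and so it would be of class $C^{1+\alpha}$ for all $\alpha<1$. As $u$ and $\nabla u$ vanish at the origin, this contradicts Lemma~\ref{lower}. Thus (i) and (ii) follow from Theorem~\ref{T1}.

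For (iii) we return to the conformal map $z$, which sends $-1$ to the origin. The measure $d\theta$ has a single atom, located at $\sigma=\pi$, of mass $\pi\beta$ with $\beta:=1-2\phi/\pi<1/3$. Let $d\theta_c$ be its continuous part. By \eqref{SC},
$$
 z'(\zeta)=(1+\zeta)^{-\beta}E(\zeta),\qquad E(\zeta):=z'(0)\exp\Big(-\frac1\pi\int_0^{2\pi}\log(1-\zeta e^{-i\sigma})\,d\theta_c(\sigma)\Big),
$$
and $c\le|E(\zeta)|\le C_\eta(1-|\zeta|)^{-\eta}$ for every $\eta>0$. Therefore $\Delta U\in L^p(\B)$ for $p<1/\beta$, and $U\in C^{1+\alpha}(\overline\B)$ for $\alpha<1-2\beta$. In particular,
\begin{equation}\label{Uexp}
 U(\zeta)=A'\re(1+\zeta)+O\big(|1+\zeta|^{1+\alpha}\big)
\end{equation}
with $A'\ge0$, and \eqref{Ur} gives $q\le C|1+\zeta|^\beta$ on $\partial\B$. Near the corner, the kinematic condition and \eqref{flat} imply that the normal angle differs from its one-sided limit by at most
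$$
 C\big(F(q)-F(0)\big)\le Cq\le C|1+\zeta|^\beta .
$$
So $d\theta_c$ gives mass $O(\delta^\beta)$ to $(\pi-\delta,\pi+\delta)$, and $\log|1+e^{i\sigma}|$ is integrable with respect to it. By dominated convergence $E$ has a nonzero limit $E_0$ as $\zeta\to-1$ nontangentially, and $E_0>0$ by symmetry. Integrating $z'$ we obtain, for nontangential approach,
$$
 z(\zeta)=\Big(\frac{E_0}{1-\beta}+o(1)\Big)(1+\zeta)^{1-\beta}.
$$
If $A'$ were zero, \eqref{Uexp} would give $u(x,0)=O(x^{(1+\alpha)/(1-\beta)})$. This exponent can be taken arbitrarily close to $2$, which contradicts Lemma~\ref{lower}. So $A'>0$. Since $1/(1-\beta)=\pi/(2\phi)$, assertion (iii) follows from \eqref{Uexp}.
\end{proof}

\begin{rem}
Corners also occur for laws with $F'(0)>0$. Let $F$ satisfy \eqref{F} and \eqref{flat}, and put $F_\delta(q):=F(q)+\delta q$. The proofs of Lemma~\ref{wide} and Proposition~\ref{comp} apply unchanged to sequences along which $\delta\to0$, and Lemma~\ref{lower} uses \eqref{flat} only for the limiting law. So the conclusions of Theorem~\ref{T3} hold for $F_\delta$ when $\delta>0$ is small. For the affine law, however, Lemma~\ref{crit} is false, because the critical disk has $u(x,0)=\frac\mu8x^2(2-x)$. We do not decide which alternative of Theorem~\ref{T1}(iii) occurs for that law just above $v_c$.
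\end{rem}

\subsection{Large Inclines}

The last result does not require \eqref{flat}.

\begin{thm}\label{T4}
There is an absolute constant $\phi_0>0$ such that, for every law \eqref{F}, every cornered droplet has half-angle $\phi\ge\phi_0$. Hence all droplets of speed $v>v_c/\sin\phi_0$ are degenerate. There is also $\mathcal B_2<\infty$, depending on $F$, such that all droplets with $\mathcal B>\mathcal B_2$ are degenerate.
\end{thm}

\begin{proof}
By convexity a cornered droplet lies in the sector $|\vartheta|<\phi$, so $H\le L\tan\phi$. Lemma~\ref{long} gives $\tan\phi\ge1/C$. The second assertion now follows from \eqref{angle} and Theorem~\ref{T1}. The third holds because, by Proposition~\ref{comp}, $\mathcal B$ is bounded on the set of droplets with $v\le v_c/\sin\phi_0$.
\end{proof}

For the Cox--Voinov law, the connected family of Theorem~\ref{T2} thus consists of smooth ovals below the speed $v_c$, of cornered droplets on an interval of speeds above $v_c$, and of degenerate droplets at high speeds. In particular, beyond a finite Bond number no convex symmetric droplet can slide steadily with an almost everywhere positive contact angle.

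\end{document}
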